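# Freeness and Vector Reachability Problems in SL(2,ℝ) and SO(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether given $2\times2$ matrices, or given rotations of space, generate a free group is a classical question. Freeness of matrix groups was recently shown to be undecidable in high dimension. The groups used in that proof have no faithful representation in dimension two.

This paper proves that freeness is undecidable for finitely generated subgroups of $\mathrm{SL}(2,\mathbb R)$ and of $\mathrm{SO}(3)$, and hence in every connected linear Lie group that is not solvable. The entries are given exactly and lie in a fixed finitely generated field. For complex $2\times 2$ matrices the field $\mathbb Q(i)(x,y)$ suffices. The proof translates the computations of a counter machine into the powers of a single group element, which act on covering spaces of the Whitehead link exterior. We also interpret the construction geometrically and show that vector reachability, scalar reachability and reachability by fractional linear transformations are undecidable for fixed free groups of real $2\times2$ matrices.

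## 1 Introduction

Free groups of small matrices have been studied since 1914, when Hausdorff used independent rotations to decompose the sphere paradoxically [9]. The work of Sanov [18] and of Lyndon and Ullman [14] led to a long series of freeness criteria for particular $2\times2$ matrices. It is natural to ask whether one algorithm can replace such criteria. This is the first of four closely related questions about the group $H$ generated by given invertible matrices $M_1,\dots,M_r$.

- **The freeness problem:** Decide whether $M_1,\dots,M_r$ are free generators of $H$. A second version asks whether $H$ is a free group.
- **The membership problem:** Decide whether a given matrix lies in $H$.
- **The vector reachability problem:** Given vectors $\mathbf u,\mathbf v$, decide whether $M\mathbf v=\mathbf u$ for some $M\in H$.
- **The scalar reachability problem:** Given vectors $\mathbf u,\mathbf v$ and a scalar $\mu$, decide whether $\mathbf u^{\top}M\mathbf v=\mu$ for some $M\in H$.

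In high dimension these problems are undecidable. Mihailova's subgroups of $F_2\times F_2$ [15] give undecidability of membership for $4\times4$ integer matrices, and also of vector reachability [5]. Kazachkov [10] recently found a free subgroup with undecidable membership in the right-angled Artin group of the pentagon. From it Yang and Zhang [24] derived the undecidability of freeness in $\mathrm{SL}(12,\mathbb Z)$, which answers Problem 19.60 of the Kourovka Notebook.

These constructions cannot be carried out in dimension two. Their ambient groups contain $F_2\times\mathbb Z$, whereas a non-scalar $2\times2$ complex matrix has an abelian centralizer. In $\mathrm{SL}(2,\mathbb Z)$ the answers are in fact positive. Free generation is decidable there (see [2]). Potapov and Semukhin [16] gave algorithms for vector reachability and for reachability by fractional linear transformations, even for semigroups. They also raised the hypothesis that $2\times2$ problems could be decidable over the integers, the rationals or the complex numbers. Undecidability in dimension two is known for semigroups of quaternion matrices [4] and, very recently, for mortality of integer matrices [17]. Neither result concerns groups.

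This paper shows that both versions of the freeness problem are undecidable in $\mathrm{SL}(2,\mathbb R)$ and in $\mathrm{SO}(3)$, even when all generators but one are fixed (Theorem 12). The other three problems are undecidable there for fixed *free* groups (Theorem 13). The dimensions are the least possible, since $\mathrm{GL}(1,\mathbb R)$ and $\mathrm{SO}(2)$ are abelian. More generally, freeness is undecidable in every connected linear Lie group that contains a non-abelian free group at all (Corollary 14).

Our matrices have transcendental entries, and the proof needs them. We do not settle these problems for groups of $2\times2$ matrices over the rational or algebraic numbers.

We borrow several ideas. The encoding of arithmetic progressions by cylinders, and the passage from a double coset to a centralizer extension, are Kazachkov's [10]. The alternative between a free group and a group containing $\mathbb Z^2$ appears in [24]. We make computations reversible by the tree traversal of Lange, McKenzie and Tapp [12]. Two new steps bring the dimension down to two. First, the subgroup to be centralized becomes cyclic, while in [10] it is free of rank two. Second, we replace the group $\mathbb Z^2$ that acts on the cylinders by a hyperbolic link group.

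## 2 Preliminaries

All matrix entries in a decision problem belong to a fixed finitely generated subfield $K$ of $\mathbb C$. Such a field is a finite extension of a field of rational functions over $\mathbb Q$. Its elements therefore have finite descriptions, and arithmetic and equality tests are exact. An *eigenline* of a $2\times 2$ matrix is a line in $\mathbb C^2$ spanned by an eigenvector.

**Definition 1.** For $M=(m_{ij})\in\mathrm{SL}(2,K)$ let $f_M(\xi)=\frac{m_{11}\xi+m_{12}}{m_{21}\xi+m_{22}}$. The *reachability problem by fractional linear transformations* for a group $H$ asks, given $\xi,\eta\in K\cup\{\infty\}$, whether $f_M(\xi)=\eta$ for some $M\in H$.

**Definition 2.** Let $P_1,\dots,P_l$ be subgroups of a group $\Delta$. The *extension of $\Delta$ along $P_1,\dots,P_l$* is the HNN extension
$$\langle \Delta,t_1,\dots,t_l \mid t_ip=pt_i\ \text{ for all } p\in P_i,\ 1\le i\le l\rangle .$$

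The extension contains $\Delta$, and it is torsion-free if $\Delta$ is. By Britton's lemma [13, Ch. IV], a word that contains some $t_i^{\pm1}$ and represents an element of $\Delta$ has a subword $t_j^{\pm1}p\,t_j^{\mp1}$ with $p\in P_j$. Hence the elements outside $\Delta$ are exactly the products
$$g_0\,t_{i_1}^{k_1}\,g_1\cdots t_{i_s}^{k_s}\,g_s \tag{1}$$
with $s\ge1$, $k_j\ne0$ and $g_j\in\Delta$, in which $g_j\notin P_{i_j}$ whenever $0<j<s$ and $i_j=i_{j+1}$.

Let $X$ be the exterior of the Whitehead link. It is a compact 3-manifold bounded by two tori $\partial_a$ and $\partial_b$, and its fundamental group is
$$\Gamma=\langle a,b\mid aw=wa\rangle,\qquad w=bab^{-1}a^{-1}b^{-1}ab .$$
The meridians $a$ and $b$ map to the standard basis of the abelianization $\mathbb Z^2$. We use the following classical facts.

**Theorem 3** ([22, 23]; see also [11]).

1. *The group $\Gamma$ is torsion-free and has trivial centre. The assignment $a\mapsto\begin{bmatrix}1&1\\0&1\end{bmatrix}$, $b\mapsto\begin{bmatrix}1&0\\ i-1&1\end{bmatrix}$ embeds it as a discrete subgroup of $\mathrm{SL}(2,\mathbb C)$.*
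2. *The centralizers of $a$ and $b$ are the groups $P_a=\langle a\rangle\times\langle\ell_a\rangle$ and $P_b=\langle b\rangle\times\langle\ell_b\rangle$ of the boundary tori, and $P_a\cap P_b=1$. The longitudes $\ell_a,\ell_b$ lie in $[\Gamma,\Gamma]$.*
3. *Every epimorphism $\chi:\Gamma\to\mathbb Z$ with $\chi(a),\chi(b)>0$ is induced by a fibration of $X$ over the circle whose fibre is a compact connected surface.*

Part 3 can also be read off the presentation. The relator $awa^{-1}w^{-1}$ traces a path in $\mathbb Z^2$ whose convex hull is the square $[0,2]\times[-1,1]$, and the path visits each corner once. So $\ker\chi$ is finitely generated by Brown's criterion [6], and Stallings' fibration theorem [21] applies.

Here is the plan of the proof. Fix a recursively enumerable set $\mathcal S\subseteq\mathbb N$ that is complete under many-one reductions. We work with the two finitely presented groups
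$$G=\langle\Gamma,t_a,t_b\mid [t_a,P_a]=[t_b,P_b]=1\rangle,\qquad \widehat G=\langle G,e\mid [e,L]=1\rangle,\qquad\text{where } L=t_bt_a .$$
We first encode $\mathcal S$ in one orbit of a permutation $\Phi$ of Collatz type (Proposition 4). We then let $G$ act on a finite union of cylinders so that $L$ acts as $\Phi$. This produces a subgroup $H\le G$ for which membership in the double coset $H\langle L\rangle$ is undecidable. The fibrations of $X$ show that $H$ is free of finite rank (Proposition 5). The letter $e$ turns the double coset problem into a freeness problem (Proposition 6). Finally, we embed $\widehat G$ in $\mathrm{SL}(2,\mathbb R)$ and in $\mathrm{SO}(3)$ (Proposition 11).

## 3 Main results

We begin with a reversible version of Conway's arithmetic simulation of counter machines [7].

**Proposition 4.** *There are a finite set $Q$, a set $\mathcal C\subseteq Q\times\mathbb Z$ and a permutation $\Phi$ of $\mathcal C$ with the following properties.*

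1. *There are partial injections $\pi_0,\dots,\pi_{29}$ of $Q$ and positive rationals $\rho_q$, $q\in Q$, with $30\rho_q\in\mathbb Z$, such that for all $(q,m)\in\mathcal C$*
$$\Phi(q,m)=(q',\rho_{q'}m),\qquad\text{where } q'=\pi_{m\bmod 30}(q).$$
2. *There are $c_*\in\mathcal C$ and $q_1\in Q$ such that all pairs $c_n=(q_1,2^{2^n})$ belong to $\mathcal C$. The orbits of $c_*$ and of each $c_n$ under $\langle\Phi\rangle$ are infinite. The pair $c_n$ lies in the orbit of $c_*$ if and only if $n\in\mathcal S$.*

*Proof.* The proof is given in Appendix A. ∎

The next proposition is the central step.

**Proposition 5.** *There are a free subgroup $H\le G$ of finite rank and an element $g\in G$ such that the elements $g_n=g\,a^{2^{2^n}}$ satisfy:*

1. *$g_n\in H\langle L\rangle$ if and only if $n\in\mathcal S$;*
2. *$H\cap\langle L\rangle=1$, and $H\cap g_n\langle L\rangle g_n^{-1}=1$ for all $n$.*

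*Proof.* **Cylinders.** For positive integers $\alpha,\beta$ let $C(\alpha,\beta)=\mathbb Z^2/\mathbb Z(\alpha,-\beta)$. We write its points as $[i,j]$, so that
$$[i+\alpha k,\,j]=[i,\,j+\beta k]\qquad(k\in\mathbb Z).$$
The group $\Gamma$ acts on the right through its abelianization, by $[i,j]a=[i+1,j]$ and $[i,j]b=[i,j+1]$.

Call the orbits of $\langle a\rangle$ the *$a$-lines*, and those of $\langle b\rangle$ the *$b$-lines*. Every line is infinite. The $a$-lines are indexed by $j \bmod \beta$ and the $b$-lines by $i\bmod\alpha$. The longitudes act trivially, so the $a$-lines are the orbits of $P_a$ and the $b$-lines are the orbits of $P_b$.

For each $q\in Q$ take a copy $A_q$ of $C(30,30)$ and a copy $B_q$ of $C(30\rho_q,30)$. Let $Y$ be the disjoint union of these cylinders.

**Wires.** We define partial actions of $t_a$ and $t_b$ on $Y$ by bijections between lines, which we call *wires*.

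- For each $q\in Q$, the letter $t_a$ sends $[i,0]\in B_q$ to $[i,0]\in A_q$, for all $i\in\mathbb Z$.
- Let $0\le r<30$, and suppose that $(q,m)\in\mathcal C$ for some $m\equiv r\pmod{30}$. Put $q'=\pi_r(q)$. Then $t_b$ sends $[r,j]\in A_q$ to $[\rho_{q'}r,\,j]\in B_{q'}$, for all $j\in\mathbb Z$.

The number $\rho_{q'}r$ is an integer because $\rho_{q'}m$ and $30\rho_{q'}$ are. Since $0\le\rho_{q'}r<30\rho_{q'}$, the target line of a wire of the second kind determines $q'$ and $r$. It then determines $q$, as $\pi_r$ is injective. Thus every line is an end of at most one wire.

The partial maps $t_a$ and $t_b$ commute with $P_a$ and $P_b$, respectively. There are finitely many $a$-lines, and equally many lie outside the domain and outside the range of $t_a$. So $t_a$ extends to a permutation of $Y$ that commutes with $P_a$. The same holds for $t_b$. We fix such extensions and obtain an action of $G$ on $Y$.

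For $c=(q,m)\in\mathcal C$ put $y(c)=[m,0]\in A_q$. These points are distinct. If $m=r+30k$ with $0\le r<30$, and $q'=\pi_r(q)$, then
$$[m,0]_{A_q}=[r,30k]_{A_q}\ \xrightarrow{\ t_b\ }\ [\rho_{q'}r,30k]_{B_{q'}}=[\rho_{q'}m,0]_{B_{q'}}\ \xrightarrow{\ t_a\ }\ [\rho_{q'}m,0]_{A_{q'}} .$$
Both steps use wires. Hence
$$y(c)L^j=y(\Phi^jc)\qquad(c\in\mathcal C,\ j\in\mathbb Z). \tag{2}$$

**The subgroup.** A *path* in $Y$ is a sequence of moves, each of which applies an element of $\Gamma$ or crosses a wire in either direction. Its *label* is the corresponding element of $G$. Let $H$ be the group of labels of closed paths at $y_*=y(c_*)$. It fixes $y_*$.

Since $\mathcal S$ is nonempty, (2) gives a path from $y_*$ to $A_{q_1}$. Let $g$ be the label of a path from $y_*$ to $[0,0]\in A_{q_1}$. Then $g_n$ labels a path from $y_*$ to $y(c_n)$.

If $c_n=\Phi^jc_*$, then $g_nL^{-j}$ labels a closed path, so $g_n\in H\langle L\rangle$. Conversely, if $g_n=hL^j$ with $h\in H$, then $y(c_n)=y_*L^j=y(\Phi^jc_*)$. This proves part 1.

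If $L^j\in H$, then $\Phi^jc_*=c_*$. If $g_nL^jg_n^{-1}\in H$, then $\Phi^jc_n=c_n$. These orbits are infinite, so $j=0$ in both cases. This proves part 2.

**Freeness of $H$.** The $\Gamma$-set $Y$ defines a covering $\widetilde X\to X$ with one component for each cylinder. The boundary components of $\widetilde X$ correspond to the lines. Each is an open annulus whose core maps to a longitude.

A wire is an isomorphism of $P_a$-sets or of $P_b$-sets. It therefore gives an isomorphism between two of these annuli as coverings of a boundary torus. For each wire, join the two annuli by the mapping cylinder of this isomorphism, and call the resulting space $Z$. It maps to the space obtained from $X$ by attaching $\partial_a\times[0,1]$ and $\partial_b\times[0,1]$ along both ends by the identity maps. The latter space has fundamental group $G$, and the image of $\pi_1(Z,y_*)\to G$ is $H$.

This homomorphism is injective, by the usual argument for immersions of graphs of groups [1]. Indeed, take a closed path with trivial label. If it crosses a wire, then Britton's lemma gives a subpath $t^{\pm1}p\,t^{\mp1}$, where $t=t_a$ and $p\in P_a$, or $t=t_b$ and $p\in P_b$. The move $p$ stays on one line, so this subpath crosses the same wire forth and back. It is homotopic in $Z$ to the path $p$. After finitely many such steps we obtain a loop in $\widetilde X$ with trivial label. This loop is null-homotopic because $\widetilde X\to X$ is a covering. Thus $H\cong\pi_1(Z,y_*)$.

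The stabilizer in $\Gamma$ of a point of $C(\alpha,\beta)$ has index $\gcd(\alpha,\beta)$ in the kernel of the map $\Gamma\to\mathbb Z$ given by $a\mapsto\beta$, $b\mapsto\alpha$. By Theorem 3(3), the corresponding component of $\widetilde X$ is $\Sigma\times\mathbb R$, where $\Sigma$ is a finite cover of a fibre. So $\Sigma$ is a compact surface with one boundary circle for each line of the cylinder.

It follows that $Z$ is homotopy equivalent to a finite union of compact surfaces in which some pairs of boundary circles are joined by annuli. No circle is used twice, so this union is a compact surface. Each cylinder has thirty $a$-lines, and only one of them is an end of a wire. Hence every component of this surface has nonempty boundary, and its fundamental group is free of finite rank. ∎

We now pass to $\widehat G$.

**Proposition 6.** *Let $z=g_nL^{\delta}e\,g_n^{-1}$, where $\delta\in\{0,1\}$.*

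1. *If $n\notin\mathcal S$, then a basis of $H$ together with $e$ and $z$ freely generates a free subgroup of $\widehat G$.*
2. *Let $n\in\mathcal S$. If $\delta=0$, then $z\in\langle H,e\rangle$. If $\delta=1$, then $\langle H,e,z\rangle$ contains $\mathbb Z^2$.*

*Proof.* Let $n\notin\mathcal S$. Consider a product $h_0u_1^{k_1}h_1\cdots u_s^{k_s}h_s$ with $s\ge1$, $u_j\in\{e,z\}$, $k_j\ne0$ and $h_j\in H$, where $h_j\neq1$ if $u_j=u_{j+1}$. We must show that it is nontrivial.

Substitute $z^k=g_nL^{\delta k}e^kg_n^{-1}$. Up to a right factor from $\langle L\rangle$, the element of $G$ between two consecutive powers of $e$ is one of
$$h_j\ \ (h_j\ne1),\qquad g_n^{-1}h_jg_n\ \ (h_j\ne1),\qquad h_jg_n,\qquad g_n^{-1}h_j .$$
The first two lie outside $\langle L\rangle$ by Proposition 5(2), and the last two by Proposition 5(1). So the product has the form (1) and is nontrivial.

Let $n\in\mathcal S$, and write $g_n=hL^j$ with $h\in H$. Then $z=hL^\delta eh^{-1}$. For $\delta=0$ this element lies in $\langle H,e\rangle$. For $\delta=1$ the group $\langle H,e,z\rangle$ contains $\langle L,e\rangle\cong\mathbb Z^2$. ∎

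It remains to represent $\widehat G$ by matrices. For this we need to know that its last extension is also taken along a full centralizer.

**Lemma 7.** *The centralizer of $L$ in $G$ is $\langle L\rangle$.*

*Proof.* In the Bass–Serre tree of the HNN extension $G$, the element $L=t_bt_a$ translates an axis by two edges. The edges of the axis alternate between the types $t_b$ and $t_a$. An element that commutes with $L$ also translates this axis, and it does so by an even distance because it preserves types. After multiplication by a power of $L$ it fixes the axis pointwise. Two consecutive edges of the axis have stabilizers $P_b=t_bP_bt_b^{-1}$ and $t_bP_at_b^{-1}$, and these intersect trivially. ∎

**Definition 8.** A subgroup $\Delta\le\mathrm{SL}(2,\mathbb C)$ is *separated* if it is torsion-free and, for all $g,h\in\Delta$,
$$\operatorname{tr}[h,ghg^{-1}]=2\quad\Longrightarrow\quad gh=hg .$$

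Two matrices in $\mathrm{SL}(2,\mathbb C)$ have a common eigenline exactly when their commutator has trace 2. So the condition says that $g$ commutes with $h$ whenever it maps an eigenline of $h$ to an eigenline of $h$.

The next lemma combines Shalen's leading coefficient argument [20] with specialization to powers, as in Baumslag [3].

**Lemma 9.** *Let $\Delta\le\mathrm{SL}(2,K)$ be separated. Let $d_1,\dots,d_l\in\Delta\setminus\{I\}$ have the same trace, different from $-2$, and eigenvalues $\lambda^{\pm1}\in K$. Suppose that for $i\ne j$ no $\Delta$-conjugate of $d_j$ commutes with $d_i$. Let $t\in\mathbb C$ be transcendental over $K$, and put*
$$T_i=\begin{cases} I+t(d_i-I)&\text{if }\lambda=1,\\ t\,\Pi_i+t^{-1}\Pi_i'&\text{otherwise,}\end{cases}$$
*where $\Pi_i,\Pi_i'$ are the spectral projections of $d_i$ for $\lambda$ and $\lambda^{-1}$. Then $t_i\mapsto T_i$ embeds the extension of $\Delta$ along the centralizers $P_i$ of the $d_i$ as a separated subgroup of $\mathrm{SL}(2,K(t))$.*

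*Proof.* The matrix $T_i$ has determinant 1 and is a polynomial in $d_i$. So it commutes with $P_i$, and the homomorphism is well defined.

For $k\ne0$, the matrix $T_i^k$ is a Laurent polynomial in $t$ of positive degree. Its leading coefficient is $k(d_i-I)$, $\Pi_i$ or $\Pi_i'$. In each case this is a matrix of rank one whose kernel and image are eigenlines of $d_i$.

Suppose that $g\in\Delta$ maps an eigenline of $d_j$ to an eigenline of $d_i$. Then $gd_jg^{-1}$ preserves an eigenline of $d_i$, so it commutes with $d_i$. Hence $i=j$, and a second use of Definition 8 gives $g\in P_i$.

In a product (1), therefore, no inner factor $g_j$ maps the image of the leading coefficient on its right to the kernel of the leading coefficient on its left. The product of the $g_j$ and the leading coefficients is then nonzero. So the image of (1) has positive degree in $t$ and differs from $I$. This proves injectivity. In particular the image is torsion-free.

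For $n\ge1$ substitute $t=n$ if $\lambda=1$, and $t=\lambda^n$ otherwise. These values are distinct because $d_i$ has infinite order. The substitution sends $T_i$ to $d_i^n$, so it maps our group into $\Delta$. If $\operatorname{tr}[h,ghg^{-1}]=2$, then the same equation holds after each substitution. Since $\Delta$ is separated, the Laurent polynomial $gh-hg$ vanishes at infinitely many points. Hence it is zero. ∎

To start the construction we need suitable representations of $\Gamma$.

**Proposition 10.** *The image of the representation in Theorem 3(1) is separated. The group $\Gamma$ also has faithful representations with separated image*

- *in $\mathrm{SL}(2,\mathbb R)$, with $\operatorname{tr}a=\operatorname{tr}b>2$, and*
- *in $\mathrm{SU}(2)$, with $0<\operatorname{tr}a=\operatorname{tr}b<2$.*

*In each of these two cases the entries generate a field of transcendence degree one.*

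*Proof.* The proof is given in Appendix B. ∎

**Proposition 11.** *The group $\widehat G$ embeds as a separated subgroup in each of $\mathrm{SL}(2,\mathbb R)$, $\mathrm{SU}(2)$ and $\mathrm{SL}(2,\mathbb Q(i)(x,y))$, where $x,y\in\mathbb C$ are algebraically independent. It also embeds in $\mathrm{SO}(3)$. In all cases the entries lie in a finitely generated field of transcendence degree at most three. In $\mathrm{SL}(2,\mathbb R)$ we may assume that $|\operatorname{tr}L|>2$.*

*Proof.* Take a representation from Proposition 10 and adjoin the eigenvalues of $a$ to its field of entries. No conjugate of $b$ commutes with $a$, because $P_a$ maps onto $\mathbb Z\times0$ in the abelianization. The same holds with $a$ and $b$ exchanged. So Lemma 9, applied to $a$ and $b$ with a parameter $t$, embeds $G$ as a separated group.

The matrices $a$ and $b$ have no common eigenline. Hence the product of the leading coefficients of $T_b$ and $T_a$ has nonzero trace, and $\operatorname{tr}L$ has degree two in $t$. In particular $\operatorname{tr}L\ne\pm2$. Adjoin the eigenvalues of $L$, and apply Lemma 9 to the single element $L$ with a new parameter $y$. By Lemma 7 this embeds $\widehat G$ as a separated group. It remains to choose the parameters.

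For $\mathrm{SL}(2,\mathbb R)$, take $t$ real and so large that $|\operatorname{tr}L|>2$, and take $y$ real. All the spectral projections are then real.

For $\mathrm{SU}(2)$, take $|t|=|y|=1$. The spectral projections are orthogonal, so the new matrices are unitary. The map $\mathrm{SU}(2)\to\mathrm{SO}(3)$ has kernel $\{\pm I\}$, so it is injective on the torsion-free group $\widehat G$. It is given by polynomials over $\mathbb Q(i)$ in the matrix entries.

For the representation of Theorem 3(1) we have $\operatorname{tr}L=2+ut^2$, where $u=i-1$. Take $t=(ux^2-1)/(ux)$. Then $L$ has eigenvalues $(ux^2)^{\pm1}$, and all entries lie in $\mathbb Q(i)(x,y)$. ∎

Our main theorem follows.

**Theorem 12.** *Let $\mathbb G$ be $\mathrm{SL}(2,\mathbb R)$, $\mathrm{SO}(3)$ or $\mathrm{SL}(2,\mathbb Q(i)(x,y))$. There are matrices $M_1,\dots,M_r\in\mathbb G$ and a computable sequence $N_n\in\mathbb G$, all with entries in one finitely generated field, such that:*

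- *if $n\notin\mathcal S$, then $M_1,\dots,M_r,N_n$ freely generate a free group;*
- *if $n\in\mathcal S$, then they generate a group that contains $\mathbb Z^2$.*

*In particular, both versions of the freeness problem are undecidable in $\mathbb G$.*

*Proof.* Embed $\widehat G$ in $\mathbb G$ by Proposition 11. Let $M_1,\dots,M_r$ be a basis of $H$ followed by $e$, and put $N_n=g_nLe\,g_n^{-1}$. This matrix is computed from $n$ and the four fixed matrices $g,a,L,e$. Proposition 6 gives the two alternatives. A group that contains $\mathbb Z^2$ is not free. ∎

A relation between given matrices can always be found by exhaustive search if it exists. So over these fields the problem of free generation is complete among the complements of recursively enumerable sets.

## 4 Geometric interpretation and extensions

The simulation can be seen on the sphere. Embed $\widehat G$ in $\mathrm{SO}(3)$, and let $\mathbf v\neq\mathbf 0$ lie on the axis of the rotation $L$. Suppose that $p$ and $p'$ label paths from $y_*$ to $y(c)$ and to $y(\Phi c)$. Then $p'L^{-1}p^{-1}$ belongs to $H$, and it acts as follows:
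$$p\mathbf v\ \xrightarrow{\ p^{-1}\ }\ \mathbf v\ \xrightarrow{\ L^{-1}\ }\ \mathbf v\ \xrightarrow{\ p'\ }\ p'\mathbf v .$$
Thus a step of $\Phi$ is a move inside one $H$-orbit. The input points $g_n\mathbf v$ all lie on one circle, and the orbit $H\mathbf v$ contains exactly those with $n\in\mathcal S$. The same picture holds on the projective line, with a fixed point of $f_L$ in place of $\mathbf v$.

**Theorem 13.** *For each of the membership, vector reachability and scalar reachability problems, both $\mathrm{SL}(2,\mathbb R)$ and $\mathrm{SO}(3)$ contain a fixed free group of finite rank for which the problem is undecidable. The same holds in $\mathrm{SL}(2,\mathbb R)$ for reachability by fractional linear transformations. In the reachability problems the starting vector or point can be fixed.*

*Proof.* Put $H'=\langle H,e\rangle$ and $e_n=g_neg_n^{-1}$. By Proposition 6, the group $H'$ is free of finite rank, and $e_n\in H'$ if and only if $n\in\mathcal S$. This settles membership.

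In $\mathrm{SO}(3)$, take $\mathbf v$ as above, with coordinates in the field of entries. A rotation that fixes $\mathbf v$ commutes with $L$. So by Lemma 7 the stabilizer of $\mathbf v$ in $G$ is $\langle L\rangle$. Hence $g_n\mathbf v\in H\mathbf v$ if and only if $g_n\in H\langle L\rangle$, that is, if and only if $n\in\mathcal S$. For a rotation $M$, the equation $M\mathbf v=g_n\mathbf v$ is equivalent to the scalar equation $(g_n\mathbf v)^{\top}M\mathbf v=\mathbf v^\top\mathbf v$.

In $\mathrm{SL}(2,\mathbb R)$, let $\mathbf v=(v_1,v_2)^\top$ be an eigenvector of $L$ over the field constructed in Proposition 11, and put $\xi=v_1/v_2$. Since $G$ is separated, Lemma 7 shows that the stabilizer of $\xi$ in $G$ is $\langle L\rangle$. So the equation $f_M(\xi)=f_{g_n}(\xi)$ has a solution $M\in H$ if and only if $n\in\mathcal S$. This equation can also be written as $\mathbf u_n^\top M\mathbf v=0$, where $\mathbf u_n\ne\mathbf 0$ is orthogonal to $g_n\mathbf v$.

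Finally, an element of $\widehat G\le \mathrm{SL}(2,\mathbb R)$ that fixes the vector $\mathbf v$ commutes with $L$, because $\widehat G$ is separated. It is then diagonal in an eigenbasis of $L$ and has an eigenvalue 1, so it equals $I$. Hence $e_n\mathbf v\in H'\mathbf v$ if and only if $e_n\in H'$. ∎

Thus the decidability results of [16] do not extend even to free groups of real $2\times2$ matrices.

Theorem 12 covers the two smallest simple Lie algebras over $\mathbb R$, so it carries over to all larger groups. A solvable group has no non-abelian free subgroups, and among connected groups this is the only exception.

**Corollary 14.** *Let $\mathbb G\le\mathrm{GL}(d,\mathbb R)$ be a connected Lie group that is not solvable. Then Theorem 12 holds for $\mathbb G$.*

*Proof.* By the Levi decomposition, the Lie algebra of $\mathbb G$ has a nonzero semisimple subalgebra. It therefore contains $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{su}(2)$. Finite-dimensional representations of these algebras integrate to $\mathrm{SL}(2,\mathbb R)$ and $\mathrm{SU}(2)$. So one of these two groups maps to $\mathbb G$ with kernel contained in $\{\pm I\}$, and the torsion-free group $\widehat G$ embeds in $\mathbb G$. The entries of its generators generate a finitely generated field, and the proof of Theorem 12 applies. ∎

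The classical work [14, 18] asks which values of a parameter make a family of matrices free. In that language Theorem 12 reads as follows.

**Corollary 15.** *No algorithm decides, given matrices from $\mathrm{SL}(2,\mathbb Q(i)(x,y))$, whether they are free generators for some complex values of the parameters $x$ and $y$.*

*Proof.* If the matrices are free generators over the function field, they remain so at algebraically independent values. Otherwise they satisfy a nontrivial relation at all values where they are defined. ∎

Lemma 9 depends on its parameter being transcendental, and it gives no information about algebraic values. This is why our method does not reach subgroups of $\mathrm{SL}(2,\mathbb Q)$ or $\mathrm{SO}(3,\mathbb Q)$.

## References

1. H. Bass. Covering theory for graphs of groups. *J. Pure Appl. Algebra* 89, 1993.
2. G. Bastardas and E. Ventura. Computing $H$-equations with 2-by-2 integral matrices. *Linear Algebra Appl.* 724, 2025.
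3. G. Baumslag. On generalised free products. *Math. Z.* 78, 1962.
4. P. Bell and I. Potapov. Reachability problems in quaternion matrix and rotation semigroups. *Inform. and Comput.* 206, 2008.
5. O. Bogopolski, A. Martino and E. Ventura. Orbit decidability and the conjugacy problem for some extensions of groups. *Trans. Amer. Math. Soc.* 362, 2010.
6. K. S. Brown. Trees, valuations, and the Bieri–Neumann–Strebel invariant. *Invent. Math.* 90, 1987.
7. J. H. Conway. Unpredictable iterations. *Proc. Number Theory Conference*, Boulder, 1972.
8. W. M. Goldman. Trace coordinates on Fricke spaces of some simple hyperbolic surfaces. *Handbook of Teichmüller Theory II*, EMS, 2009.
9. F. Hausdorff. Bemerkung über den Inhalt von Punktmengen. *Math. Ann.* 75, 1914.
10. I. Kazachkov. The membership problem for right-angled Artin groups and mapping class groups. arXiv:2611.37215, 2026.
11. E. Landes. Identifying the canonical component for the Whitehead link. *Math. Res. Lett.* 18, 2011.
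12. K.-J. Lange, P. McKenzie and A. Tapp. Reversible space equals deterministic space. *J. Comput. System Sci.* 60, 2000.
13. R. C. Lyndon and P. E. Schupp. *Combinatorial Group Theory*. Springer, 1977.
14. R. C. Lyndon and J. L. Ullman. Groups generated by two parabolic linear fractional transformations. *Canad. J. Math.* 21, 1969.
15. K. A. Mihailova. The occurrence problem for direct products of groups. *Dokl. Akad. Nauk SSSR* 119, 1958.
16. I. Potapov and P. Semukhin. Vector reachability problem in $\mathrm{SL}(2,\mathbb Z)$. *MFCS*, 2016.
17. T. Quartz, I. O. Shevchenko, H. De Sterck and J. Liu. Mortality is undecidable for $2\times2$ integer matrices. arXiv:2611.06562, 2026.
18. I. N. Sanov. A property of a representation of a free group. *Dokl. Akad. Nauk SSSR* 57, 1947.
19. M. Sapir. Minsky machines and algorithmic problems. *Fields of Logic and Computation II*, LNCS 9300, 2015.
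20. P. B. Shalen. Linear representations of certain amalgamated products. *J. Pure Appl. Algebra* 15, 1979.
21. J. Stallings. On fibering certain 3-manifolds. *Topology of 3-Manifolds and Related Topics*, Prentice-Hall, 1962.
22. W. P. Thurston. *The Geometry and Topology of Three-Manifolds*. Princeton lecture notes, 1979.
23. W. P. Thurston. A norm for the homology of 3-manifolds. *Mem. Amer. Math. Soc.* 59(339), 1986.
24. J. Yang and X. Zhang. Undecidability of free generation by two integral matrices. arXiv:2612.10525, 2026.

## A Proof of Proposition 4

A command of a two-counter machine has a source state and a target state. It increments a counter, decrements a counter provided that it is positive, or checks that a counter is zero. We use Minsky's theorem in the form of [19, Theorem 2.3(a)]. There is a deterministic two-counter machine, with no command at state 0, whose run from state 1 with counters $(2^n,0)$ reaches state 0 with counters $(0,0)$ if $n\in\mathcal S$, and is infinite otherwise.

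Add a third counter, the *clock*, and let every command increment it. Add one new command, from state 0 to state 0, which decrements the clock if it is positive. The machine remains deterministic.

Consider the graph whose vertices are the configurations $(s;x_1,x_2,x_3)$ and whose edges are the steps of the machine. It is locally finite, and two vertices lie in the same component exactly when their runs meet. Put $v_*=(0;0,0,0)$ and $v_n=(1;2^n,0,0)$. No command applies at $v_*$. So $v_n$ lies in the component of $v_*$ if and only if $n\in\mathcal S$.

**Lemma 16.** *The component of $v_*$, and the component of each $v_n$, consists of an infinite ray with finite trees attached.*

*Proof.* A run that ends in a state $s\ne0$ uses only the original commands. Its length is therefore at most the final value of the clock. So a vertex with $s\neq0$ has finitely many ancestors.

For $v_*$ take the ray of vertices $(0;0,0,k)$, $k\ge0$. All predecessors of these vertices outside the ray have $s\ne0$, and the claim follows.

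For $n\notin\mathcal S$ take the run from $v_n$. It never enters state 0, and it never repeats a vertex because the clock increases. Every vertex of the component is an ancestor of a vertex of this ray, and the claim follows again. ∎

Let $Q$ be the set of pairs consisting of a command and one of the two marks *source* and *target*. Write $\bar q$ for $q$ with the other mark. Every edge has two halves, one at each end. A half-edge is determined by its type $q\in Q$ and the number $m=2^{x_1}3^{x_2}5^{x_3}$ that encodes the counters at its vertex. Let $\mathcal C$ be the set of all these pairs $(q,m)$.

We define two permutations of $\mathcal C$. The first one, $\iota$, exchanges the two halves of each edge. A command changes each counter by a fixed amount in $\{-1,0,1\}$. So $\iota(q,m)=(\bar q,\rho_{\bar q}\,m)$, where $\rho_{\bar q}$ is a positive rational whose denominator divides 30.

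The second one, $\sigma$, permutes the half-edges at each vertex cyclically, following a fixed order on $Q$. The types present at a vertex depend only on its state and on which counters are zero. The state is determined by $q$, and the zero counters by $r=m\bmod30$. Hence $\sigma(q,m)=(\sigma_r(q),m)$ for certain partial injections $\sigma_r$ of $Q$. The permutation $\Phi=\iota\circ\sigma$ therefore satisfies part 1 of the proposition, with $\pi_r(q)=\overline{\sigma_r(q)}$.

The map $\Phi$ describes a walk that arrives at a vertex and leaves it by the next edge in the cyclic order. Suppose that an edge cuts off a finite subtree. By induction on the size of this subtree, a walk that enters it through that edge visits every half-edge at its vertices and then leaves through the same edge.

In a ray with finite trees attached, any two half-edges belong to such a subtree: it suffices to cut the ray far enough out. So the half-edges of each component in Lemma 16 form a single infinite orbit of $\Phi$.

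Let $c_*$ be any half-edge in the component of $v_*$. The same command applies at all vertices $v_n$, and we let $q_1$ be its source type. Then $c_n=(q_1,2^{2^n})$ is a half-edge at $v_n$, and part 2 follows. ∎

## B Proof of Proposition 10

**The discrete representation.** Every discrete torsion-free subgroup of $\mathrm{SL}(2,\mathbb C)$ is separated. Indeed, in such a group two nontrivial elements with a common eigenline have the same eigenlines. So if $h\ne I$ and $\operatorname{tr}[h,ghg^{-1}]=2$, then $g$ permutes the eigenlines of $h$. It cannot exchange two lines, since it would then have order four. Thus $g=I$, or $g$ has the same eigenlines as $h$. In both cases $gh=hg$. This applies to the representation $\varphi_0$ of Theorem 3(1).

**A curve of representations.** The curve below is a slice of the known character variety of $\Gamma$ [11]. We include the computation. Let $a,b\in\mathrm{SL}(2,\mathbb C)$ satisfy $\operatorname{tr}a=\operatorname{tr}b=\tau$ and $\operatorname{tr}ab=\zeta$. Then $\operatorname{tr}ab^{-1}=\tau^2-\zeta$.

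We use the identity $ghg=\operatorname{tr}(gh)\,g-h^{-1}$, together with the fact that inversion in $\mathrm{SL}(2,\mathbb C)$ is the restriction of a linear map. With $\kappa=\zeta(\tau^2-\zeta)-\tau^2+2$ we obtain in turn
$$\begin{aligned}
b^{-1}a^{-1}b^{-1}&=\zeta b^{-1}-a,\\
ab^{-1}a^{-1}b^{-1}a&=\kappa a-\zeta b+a^{-1},\\
w&=\bigl(\kappa\zeta-\zeta(\tau^2-2)+\tau^2-\zeta\bigr)\,b-\kappa a^{-1}+\zeta b^{-1}-a .
\end{aligned}$$
Substituting $b^{-1}=\tau I-b$ gives
$$w=F(\tau,\zeta)\,b+\tau\zeta I-\kappa a^{-1}-a,\qquad\text{where } F(\tau,\zeta)=\tau^2(\zeta-1)^2-\zeta(\zeta^2-2).$$
If $F(\tau,\zeta)=0$, then $w$ commutes with $a$, and the two matrices define a representation of $\Gamma$. The representation $\varphi_0$ corresponds to the point $(2,1+i)$ of this curve. The polynomial $F$ is irreducible, since $\zeta(\zeta^2-2)$ is coprime to $\zeta-1$ and is not a square.

**Generic points.** Let $\varphi$ be a representation with $F(\tau,\zeta)=0$ and $\zeta$ transcendental. By Fricke's theorem (see [8]), the trace of any word in $a^{\pm1},b^{\pm1}$ is an integer polynomial in $\tau$ and $\zeta$. An integer polynomial that vanishes at our point is divisible by $F$, so it also vanishes at $(2,1+i)$. Hence, for $g,h\in\Gamma$,
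$$\operatorname{tr}\varphi([h,ghg^{-1}])=2\ \Longrightarrow\ \operatorname{tr}\varphi_0([h,ghg^{-1}])=2\ \Longrightarrow\ gh=hg\ \text{ in }\Gamma .$$
In particular every $h\in\ker\varphi$ is central in $\Gamma$, and therefore trivial. So $\varphi$ is faithful and its image is separated.

**The real case.** Choose a transcendental $\zeta>4$, and let $\tau>0$ satisfy $F(\tau,\zeta)=0$. Then $\tau^2=\zeta(\zeta^2-2)/(\zeta-1)^2>\zeta>4$. Write $\tau=\lambda+\lambda^{-1}$ with $\lambda$ real, and take
$$a=\begin{bmatrix}\lambda&1\\0&\lambda^{-1}\end{bmatrix},\qquad b=\begin{bmatrix}\lambda&0\\ \zeta-\lambda^2-\lambda^{-2}&\lambda^{-1}\end{bmatrix}.$$

**The unitary case.** The point $(\tau,\zeta)=(\frac12,-1)$ lies on the curve, and at this point $(2-\zeta)/(4-\tau^2)=\frac45$. Choose a real point of the curve nearby with $\zeta$ transcendental. Then $0<\tau<2$, and $(2-\zeta)/(4-\tau^2)=\cos^2\psi$ for some real $\psi$. Write $\tau=\lambda+\lambda^{-1}$ with $|\lambda|=1$, and take
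$$a=\begin{bmatrix}\lambda&0\\0&\lambda^{-1}\end{bmatrix},\qquad b=RaR^{-1},\qquad R=\begin{bmatrix}\cos\psi&-\sin\psi\\ \sin\psi&\cos\psi\end{bmatrix}.$$
These matrices lie in $\mathrm{SU}(2)$, and $\operatorname{tr}ab=2-(4-\tau^2)\cos^2\psi=\zeta$.

In both cases all entries are algebraic over $\mathbb Q(\zeta)$, which completes the proof. ∎
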